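\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bK}{\mathbf{K}}
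\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\uPerm}{\underline{\mathrm{Perm}}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sz}{sz}
\newcommand{\defn}[1]{\emph{#1}}

\title{Universality of discrete pre-Tannakian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pre-Tannakian category is discrete if it is generated by \'etale algebras. Harman and Snowden introduced these categories as analogs of finite groups, and attached to each one an oligomorphic group with a measure. They asked whether the category can be recovered from these data.

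We show that it cannot, and that discrete categories contain all others. Over an algebraically closed field of characteristic~0, every pre-Tannakian category is a tensor subcategory of a discrete one. Every countably generated pre-Tannakian category is a tensor subcategory of a weak abelian envelope of Deligne's category $\uRep(\fS_t)$, for any $t$. When $t$ is not a natural number, at least continuum many inequivalent discrete categories have the same group and measure as $\uRep(\fS_t)$. The proofs rest on realizing a new diagram category by tilting objects in a pre-Tannakian category, as Coulembier and Snowden did for the second Delannoy category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Pre-Tannakian categories axiomatize the representation theory of algebraic groups (our terminology is fixed in \S \ref{ss:term}). Beyond moderate growth, the main classification theorem available is due to Harman and Snowden \cite{HS2}, and concerns the discrete categories, which play the part of finite groups. In this paper, we prove that in characteristic~0 every pre-Tannakian category sits inside a discrete one. We also answer the first of the three problems that \cite{HS2} singles out as remaining in the classification.

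This section explains the problem and its context. Precise statements, and an outline of the construction, are given in \S \ref{s:over}.

\subsection{Discrete categories}

A pre-Tannakian category is \defn{discrete} if every object is a subquotient of an \'etale algebra, and \defn{strongly discrete} if every object is a quotient of one. For an algebraic group $G$, the category $\Rep(G)$ is discrete exactly when the identity component of $G$ is trivial.

In \cite{HS1}, an additive tensor category $\uPerm(G,\mu)$ is associated to a pro-oligomorphic group $G$ with a measure $\mu$. Conversely, the \'etale algebras of a pre-Tannakian category $\cC$ determine a pair $(G,\mu)$, called its oligomorphic fundamental group and measure. By \cite[Theorem~1.3]{HS2}, if $\cC$ is discrete then it is a \defn{weak abelian envelope} of $\uPerm(G,\mu)$: there is a fully faithful tensor functor $\uPerm(G,\mu) \to \cC$ whose image generates $\cC$. If $\cC$ is strongly discrete then it is the abelian envelope, and so is determined by $(G,\mu)$.

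\subsection{The uniqueness problem}

Problem~(a) of \cite[\S 1.5]{HS2} asks two questions about a discrete category $\cC$ that is not strongly discrete. Must $\cC$ still be the abelian envelope of $\uPerm(G,\mu)$? Failing that, is it at least the only weak abelian envelope? A positive answer to either would reduce the classification of discrete categories to a problem about groups and measures.

The closest earlier result is due to Coulembier and Snowden \cite{CS}. Their abelian second Delannoy category is a weak abelian envelope of a category $\uPerm(G,\mu)$ that has no abelian envelope. Their measure is not quasi-regular, and they do not consider the uniqueness of weak envelopes.

We answer both questions negatively. The failure occurs for the most familiar example, Deligne's category $\uRep(\fS_t)$, even when this category is semi-simple and thus its own abelian envelope. Moreover, every countably generated pre-Tannakian category of characteristic~0 is a tensor subcategory of some weak abelian envelope of $\uRep(\fS_t)$. This resembles the theorem of Higman, Neumann and Neumann \cite{HNN} that every countable group embeds in a group with two generators.

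The analogy with finite groups therefore breaks down for general discrete categories. A quotient of a finite group is finite, but a category generated by one \'etale algebra can contain $\Rep(\GL_n)$, or the category of super vector spaces, as a tensor subcategory.

\subsection{Tilting objects and tensor products}

Our method comes from \cite[\S 6]{CS}. There, a rigid additive category is identified with the tilting objects of a highest weight category. This gives a t-structure on its homotopy category, and the heart is shown to be closed under tensor product. An important feature is that the heart need not be an abelian envelope, so the method can be applied to categories that are not expected to have one. We apply it to a diagram category designed to have prescribed subquotients of an \'etale algebra.

Flake and Gruber \cite{FG} developed a general form of this method, building on Brundan--Stroppel \cite{BS} and Sam--Snowden \cite{SS}; see \cite{FGH} for another application. The criterion in \S \ref{s:crit} is a variant of theirs, which we prove in the form that we need. Non-rigid tensor categories attached to generic forms of high degree were studied in \cite{Sn}. The new ingredients here are the diagram category of \S \ref{s:A} and the factorization of simple objects in \S \ref{s:E}, which permits base change to an arbitrary pre-Tannakian category.

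\section{Overview of results} \label{s:over}

We now state the three main theorems and describe how they fit together.

\subsection{Set-up} \label{ss:setup}

Throughout, $k$ is an algebraically closed field of characteristic~0. For $t,r \in k$, we write $\uRep(\fS_t)$ and $\uRep(\GL_r)$ for the additive Karoubi envelopes of the partition category and the oriented Brauer category. They are semi-simple pre-Tannakian if $t \notin \bN$ and $r \notin \bZ$, respectively. An object of dimension $r$ in a pre-Tannakian category $\cT$ gives a tensor functor $\uRep(\GL_r) \to \cT$. See \cite[2.18, 10.3, 10.5]{Del2} for these facts.

The category $\uRep(\fS_t)$ is the Karoubi envelope of $\uPerm(\fS_{\infty},\mu_t)$ for a measure $\mu_t$ on the infinite symmetric group \cite{HS1}. These two categories thus have the same weak abelian envelopes.

\subsection{The categories $\cA$ and $\cE$}

Fix parameters $t,s,r_1,r_2,\ldots$ in $k$. In \S \ref{s:A} we define a rigid diagram category $\cA$. It is generated by an \'etale algebra $X$ of dimension $t$, an object $W$ of dimension $s$, objects $V_i$ of dimension $r_i$, and morphisms
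\begin{displaymath}
\iota \colon W \to X, \qquad q_i \colon W^{\otimes (2i-1)} \to V_i \quad (i \ge 1).
\end{displaymath}
Each $q_i$ is symmetric, and the trace pairing of $X$ pulls back to zero on $W$.

\begin{maintheorem} \label{mainthm1}
There is a pre-Tannakian category $\cE$ and a fully faithful tensor functor $\cA \to \cE$ under which $\iota$ becomes injective and each $q_i$ becomes surjective. The \'etale algebra $X$ generates $\cE$.
\end{maintheorem}

\begin{remark}
The following picture is only motivation. Think of $X$ as the algebra $k^n$ for large $n$, of $W$ as a large generic isotropic subspace, and of $V_i$ as a small generic quotient of a symmetric power of $W$. To obtain a highest weight structure, we want every flattening of a generating tensor to have a smaller side and a larger side. The trace pairing $W \to W^*$ does not, and so we set it to zero. The $q_i$ have odd degree for the same reason. Their degrees tend to infinity in order to keep lengths finite.
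\end{remark}

\subsection{The embedding theorem}

If no $r_i$ is an integer then the $V_i$ generate a semi-simple tensor subcategory $\cR$ of $\cE$. We show that the simple objects of $\cE$ are ``free'' over those of $\cR$ (Proposition~\ref{prop:simples}). This allows us to replace the $V_i$ by objects of any pre-Tannakian category, and leads to our main result.

\begin{maintheorem} \label{mainthm2}
Let $\cT$ be a pre-Tannakian category.
\begin{enumerate}
\item There is an embedding of $\cT$ into a discrete pre-Tannakian category.
\item If $\cT$ is generated by countably many objects then, for any $t \in k$, there is an embedding of $\cT$ into a weak abelian envelope of $\uRep(\fS_t)$.
\end{enumerate}
\end{maintheorem}

In particular, every pre-Tannakian category over $k$ has a fiber functor to a discrete one. It also follows that neither discreteness nor finite generation passes to tensor subcategories: apply (b) to the representations of a countably infinite product of copies of $\GL_1$.

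\subsection{\'Etale algebras}

The envelopes in Theorem~\ref{mainthm2}(b) can have more \'etale algebras than $\uRep(\fS_t)$ does. The next theorem shows that uniqueness fails even if the \'etale algebras are prescribed.

\begin{maintheorem} \label{mainthm3}
Suppose $t \notin \bN$ and $s,r_1,r_2,\ldots \notin \bZ$.
\begin{enumerate}
\item Every \'etale algebra of $\cE$ belongs to $\uRep(\fS_t)$. Thus $\cE$ and $\uRep(\fS_t)$ are discrete categories with the same oligomorphic fundamental group and measure.
\item The category $\cE$ is not semi-simple. For fixed $t$, varying the other parameters gives at least continuum many inequivalent tensor categories.
\end{enumerate}
\end{maintheorem}

\subsection{Problems}

Our arguments leave the following questions open.
\begin{itemize}
\item Which categories embed in discrete ones in positive characteristic? We use semi-simplicity of symmetric group algebras throughout, and prove nothing in that setting.
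\item Which pairs $(G,\mu)$ have a unique weak abelian envelope? We do not know the answer for the first Delannoy category.
\item What are the \'etale algebras of the categories built in the proof of Theorem~\ref{mainthm2}?
\end{itemize}

\subsection{Tensor category terminology} \label{ss:term}

Monoidal categories are $k$-linear and symmetric, and \defn{tensor functors} are $k$-linear and symmetric monoidal. A \defn{pre-Tannakian category} is an essentially small rigid abelian monoidal category with finite dimensional $\Hom$ spaces, objects of finite length, and $\End(\bone)=k$.

A \defn{tensor subcategory} is a full subcategory that contains $\bone$ and is closed under direct sums, tensor products, duals, and subquotients. A set of objects \defn{generates} the smallest tensor subcategory containing it. An \defn{embedding} is a tensor functor that is an equivalence onto a tensor subcategory. An \defn{\'etale algebra} is a rigid commutative algebra whose trace pairing is perfect. \'Etale algebras are preserved by direct sums, tensor products, and tensor functors.

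\subsection{Notation}

\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$(-)^{\sharp}$] the additive Karoubi envelope
\item[$\bK(-)$] the bounded homotopy category
\item[$\cU$] the upward subcategory of $\cA$ (\S \ref{ss:word}, \S \ref{ss:up})
\item[$\Lambda$] the set of weights (\S \ref{ss:std})
\item[$\Delta_{\lambda}, \nabla_{\lambda}, L_{\lambda}$] the standard, costandard, and simple objects of $\cE$ (\S \ref{ss:std}, \S \ref{ss:tstr})
\item[$\cR$] the category generated by the $V_i$ (\S \ref{ss:diag})
\end{description}

\section{Tensor t-structures} \label{s:crit}

In this section, we give conditions on a diagram category under which its homotopy category has a t-structure with pre-Tannakian heart.

\subsection{Upward structures} \label{ss:word}

Fix a set of letters with an involution $*$, and extend $*$ to words letter by letter. A \defn{word category} is a monoidal category $\cA$ whose objects are the words, with concatenation as tensor product, such that $x^*$ is dual to $x$, the spaces $\cA(x,y)$ of morphisms are finite dimensional, and $\End(\bone)=k$. A \defn{permutation} $x \to y$ is a letter-preserving bijection of positions; it gives a morphism via the symmetry. Let $\Sigma_x$ be the group of permutations of $x$, which is a product of symmetric groups.

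\begin{definition}
An \defn{upward structure} on $\cA$ consists of a $k$-linear subcategory $\cU$, containing all objects and permutations, and a \defn{height} function $h$ from words to $\bN$. The function $h$ must have finite fibers and be invariant under $*$ and rearrangement, and the following conditions must hold.
\begin{enumerate}[label=(U\arabic*)]
\item If $h(x) \ge h(y)$ then the permutations $x \to y$ form a basis of $\cU(x,y)$.
\item For all words $x,y$, the map
\begin{displaymath}
\bigoplus_z \big( \cU(z^*,x) \otimes \cU(z,y) \big)_{\Sigma_z} \to \cA(\bone,xy), \qquad u \otimes v \mapsto (u \otimes v) \circ \mathrm{coev}_z,
\end{displaymath}
is an isomorphism. Here $z$ runs over words up to rearrangement, and the subscript denotes coinvariants.
\item The functor $(x,y,z) \mapsto \cA(\bone,xyz)$ is a projective $\cU^{\otimes 3}$-module.
\end{enumerate}
\end{definition}

Condition (U2) is a form of the triangular factorization of \cite{SS}, while (U3) controls tensor products. We fix $\cA$ with an upward structure for the rest of \S \ref{s:crit}, and prove:

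\begin{theorem} \label{thm:crit}
There is a bounded t-structure on $\bK(\cA^{\sharp})$ whose heart $\cE$ contains $\cA^{\sharp}$, is closed under tensor products and duals, and is pre-Tannakian. Furthermore:
\begin{enumerate}
\item Every object of $\cE$ is a subquotient of a direct sum of words.
\item A monomorphism in $\cU$ is a monomorphism in $\cE$.
\end{enumerate}
\end{theorem}

\subsection{Standard and costandard complexes} \label{ss:std}

A \defn{weight} is a pair $\lambda=(x,\rho)$, where $x$ is a word up to rearrangement and $\rho$ is an irreducible representation of $\Sigma_x$. Let $\Lambda$ be the set of weights, and put $h(\lambda)=h(x)$ and $\lambda^*=(x^*,\rho)$. Choose a primitive idempotent $e_{\lambda} \in k[\Sigma_x]$ for $\rho$, and let $Y_{\lambda} \in \cA^{\sharp}$ be its image.

Representations of $\Sigma_x$ are self-dual, so $Y_{\lambda}^* \cong Y_{\lambda^*}$. Every word, and every product $Y_{\lambda} \otimes Y_{\mu}$, is a direct sum of $Y_{\nu}$'s. Hence the strictly full triangulated subcategory $\cK \subset \bK(\cA^{\sharp})$ generated by the $Y_{\lambda}$ is closed under tensor products and duals. Each of its objects is isomorphic to a complex whose terms are sums of $Y_{\lambda}$'s.

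Consider the projective $\cU$-modules
\begin{displaymath}
P_{\lambda}=e_{\lambda}\, \cU(-,x), \qquad Q_{\lambda}=\cU(x,-)\, e_{\lambda},
\end{displaymath}
which are contravariant and covariant respectively. By (U1), $P_{\lambda}$ is finite dimensional, and its values on words of height $<h(\lambda)$ form a submodule. The quotient $S_{\lambda}$ is simple, and $\dim (S_{\lambda} \otimes_{\cU} Q_{\mu})=\delta_{\lambda,\mu}$.

The algebras $k[\Sigma_x]$ are semi-simple. So a finite dimensional contravariant module supported in heights $\le m$ is a quotient of a finite sum of $P_{\mu}$'s with $h(\mu) \le m$, by a map that is bijective in height $m$. By induction, $S_{\lambda}$ has a finite resolution $P^{\bullet}_{\lambda}$ in which $P^0_{\lambda}=P_{\lambda}$ and the other terms are finite sums of $P_{\mu}$'s with $h(\mu)<h(\lambda)$. By Yoneda's lemma, the differentials are matrices of morphisms in $\cU$. Replacing each $P_{\mu}$ by $Y_{\mu}$ gives a complex $\nabla_{\lambda} \in \cK$ in degrees $\le 0$. We put $\Delta_{\lambda}=(\nabla_{\lambda^*})^*$.

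Let $H_r$ be the $\cU^{\otimes r}$-module $(x_1,\ldots,x_r) \mapsto \cA(\bone,x_1 \cdots x_r)$. Applying $\cA^{\sharp}(\bone,-)$ termwise to $\nabla_{\lambda_1} \otimes \cdots \otimes \nabla_{\lambda_r}$ gives the tensor product of $P^{\bullet}_{\lambda_1} \boxtimes \cdots \boxtimes P^{\bullet}_{\lambda_r}$ with $H_r$ over $\cU^{\otimes r}$. Therefore
\begin{equation} \label{eq:tor}
\Hom_{\cK}(\bone, \nabla_{\lambda_1} \otimes \cdots \otimes \nabla_{\lambda_r}[n]) = \Tor_{-n}^{\cU^{\otimes r}}(S_{\lambda_1} \boxtimes \cdots \boxtimes S_{\lambda_r}, H_r).
\end{equation}

\begin{lemma} \label{lem:hom}
Let $\lambda,\mu,\nu$ be weights and let $y$ be a word.
\begin{enumerate}
\item $\Hom(\Delta_{\lambda},\nabla_{\mu}[n])$ is $k$ if $\lambda=\mu$ and $n=0$, and vanishes otherwise.
\item $\Hom(\Delta_{\lambda},y[n])$ vanishes for $n \ne 0$. For $n=0$ it is $Q_{\lambda}(y)$, naturally in $y \in \cU$.
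\item $\Hom(\Delta_{\nu},\nabla_{\lambda} \otimes \nabla_{\mu}[n])$ vanishes for $n \ne 0$. For $n=0$ it is
\begin{displaymath}
(S_{\nu^*} \boxtimes S_{\lambda} \boxtimes S_{\mu}) \otimes_{\cU^{\otimes 3}} H_3.
\end{displaymath}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(\Delta_{\lambda},C)=\Hom(\bone,\nabla_{\lambda^*} \otimes C)$ for any $C$. Condition (U2) says that $H_2 \cong \bigoplus_{\kappa \in \Lambda} Q_{\kappa^*} \boxtimes Q_{\kappa}$, so (a) follows from \eqref{eq:tor}. In the same way, the group in (b) is $\Tor^{\cU}_{-n}(S_{\lambda^*},H_2(-,y))$, which gives (b). Part (c) follows from \eqref{eq:tor} and (U3).
\end{proof}

\subsection{The t-structure} \label{ss:tstr}

We use the following result of Bezrukavnikov \cite[\S 2.1.3, Proposition~2]{Be}. Write $\Hom^{\bullet}(C,C')=\bigoplus_n \Hom(C,C'[n])$.

\begin{proposition} \label{prop:bez}
Let $\cK$ be a $k$-linear triangulated category with finite dimensional $\Hom^{\bullet}$ spaces, generated by a sequence $\nabla_1,\nabla_2,\ldots$ such that $\Hom^{\bullet}(\nabla_i,\nabla_i)=k$ and $\Hom^{\bullet}(\nabla_i,\nabla_j)=0$ for $i<j$. Suppose given objects $\Delta_i$ such that $\Hom^{\bullet}(\Delta_i,\nabla_j)=0$ for $j<i$, and $\Delta_i \cong \nabla_i$ modulo the triangulated subcategory generated by the $\nabla_j$ with $j<i$.
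\begin{enumerate}
\item There is a bounded t-structure in which $\cK^{\ge 0}$ is the extension closure of the $\nabla_i[-n]$ and $\cK^{\le 0}$ is the extension closure of the $\Delta_i[n]$, for $n \ge 0$.
\item An object $C$ is in $\cK^{\ge 0}$ if and only if $\Hom(\Delta_i,C[n])=0$ for all $i$ and all $n<0$.
\item Objects of the heart have finite length. The images $L_i$ of the canonical maps $H^0(\Delta_i) \to H^0(\nabla_i)$ are its simple objects, without repetition.
\item In the Serre subcategory generated by $L_1,\ldots,L_i$, the object $L_i$ has projective cover $H^0(\Delta_i)$ and injective hull $H^0(\nabla_i)$.
\end{enumerate}
\end{proposition}

\begin{lemma}
Enumerate $\Lambda$ in order of weakly increasing height. Then the objects $\nabla_{\lambda}$ and $\Delta_{\lambda}$ of our category $\cK$ satisfy the hypotheses of Proposition~\ref{prop:bez}.
\end{lemma}

\begin{proof}
Let $\cK_{<m}$ be the triangulated subcategory generated by the $Y_{\mu}$ with $h(\mu)<m$. The natural maps $\Delta_{\lambda} \to Y_{\lambda} \to \nabla_{\lambda}$ have cones in $\cK_{<h(\lambda)}$. By induction, $\cK_{<m}$ is also generated by the $\nabla_{\mu}$ with $h(\mu)<m$, and likewise by the $\Delta_{\mu}$. Lemma~\ref{lem:hom}(a) now gives the conditions on the $\Delta_{\lambda}$. It also shows that $\Hom^{\bullet}(-,\nabla_{\mu})$ vanishes on $\cK_{<h(\mu)}$. Hence $\Hom^{\bullet}(\nabla_{\lambda},\nabla_{\mu})=\Hom^{\bullet}(\Delta_{\lambda},\nabla_{\mu})$ whenever $h(\lambda) \le h(\mu)$, which gives the conditions on the $\nabla_{\lambda}$.
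\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Let $\cE$ be the heart of the resulting t-structure on $\cK$. By Proposition~\ref{prop:bez}(a), duality exchanges $\cK^{\ge 0}$ and $\cK^{\le 0}$. By Lemma~\ref{lem:hom}(c), each $\nabla_{\lambda} \otimes \nabla_{\mu}$ lies in $\cK^{\ge 0}$. Thus $\cK^{\ge 0}$ is closed under tensor product, and by duality so is $\cK^{\le 0}$. By Lemma~\ref{lem:hom}(b), every word lies in $\cK^{\ge 0}$; so does its dual, and hence it lies in $\cE$. In particular $\bone \in \cE$, and it follows that $\cE$ is pre-Tannakian. Idempotents split in $\cE$, so $\cA^{\sharp} \subset \cE$ and $\cK=\bK(\cA^{\sharp})$.

(a) Let $C$ be a complex that belongs to $\cE$, and let $C'$ be the subcomplex formed by the terms of degree $\ge 0$. Since all terms lie in $\cE$, the cone of $C' \to C$ lies in $\cK^{\le -1}$, and the fiber of $C' \to C^0$ lies in $\cK^{\ge 1}$. So $H^0(C')$ surjects onto $C$ and injects into $C^0$.

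(b) Let $f \colon x \to y$ be a monomorphism in $\cU$. Then $Q_{\lambda}(x) \to Q_{\lambda}(y)$ is injective for all $\lambda$. By Lemma~\ref{lem:hom}(b), the kernel of $f$ in $\cE$ receives no non-zero map from any $\Delta_{\lambda}$. It therefore has no simple subobject, and vanishes.
\end{proof}

We record some consequences. The complex $\nabla_{\lambda}$ has terms in $\cE$ placed in degrees $\le 0$, so it lies in $\cK^{\le 0}$. Thus $\nabla_{\lambda}$ and $\Delta_{\lambda}$ belong to $\cE$, and $L_{\lambda}$ is the image of the unique non-zero map $\Delta_{\lambda} \to \nabla_{\lambda}$ up to scalar. We have
\begin{equation} \label{eq:mult}
L_{\lambda}^* \cong L_{\lambda^*}, \qquad [Y_{\lambda}:L_{\lambda}]=1.
\end{equation}
For the second formula, $[\nabla_{\lambda}:L_{\lambda}]=\dim \Hom(\Delta_{\lambda},\nabla_{\lambda})=1$ by Proposition~\ref{prop:bez}(d), and the class $[Y_{\lambda}]-[\nabla_{\lambda}]$ is a combination of $[\nabla_{\mu}]$'s of smaller height. Lemma~\ref{lem:hom}(b) and its dual say that the words are tilting objects of $\cE$.

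\section{The diagram category $\cA$} \label{s:A}

In this section, we define the category $\cA$ of \S \ref{s:over} and equip it with an upward structure. The parameters $t,s,r_1,r_2,\ldots$ are arbitrary.

\subsection{Diagrams} \label{ss:diag}

The letters are $X=X^*$, $W$, $W^*$, and $V_i$, $V_i^*$ for $i \ge 1$. A \defn{diagram} on a word is a partition of its positions into blocks of the following kinds:
\begin{itemize}
\item An \defn{arc} has two positions, labeled $W,W^*$ or $V_i,V_i^*$.
\item An \defn{$i$-fan} has one position labeled $V_i$ and $2i-1$ positions labeled $W^*$.
\item A \defn{spider} is a non-empty set of positions, each labeled $X$ or $W^*$.
\end{itemize}
A spider is \defn{null} if it consists of exactly two positions, both labeled $W^*$.

A diagram $x \to y$ is a diagram on $x^*y$. The positions of $x^*$ are its \defn{inputs} and those of $y$ are its \defn{outputs}. Note that a letter $W$ of $x$ gives an input labeled $W^*$. A \defn{strand} is an arc, or a spider with labels $X,X$, that has one input and one output.

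To compose diagrams $x \to y$ and $y \to z$, glue them along $y$ and take connected components. The labels $W$ and $V_i^*$ occur only in arcs. So a position labeled $W^*$ or $V_i$ in a fan or spider leads, along a possibly empty chain of arcs, to an unglued position with the same label. It follows that fans do not merge with other fans or with spiders, and that spiders merge only along positions labeled $X$.

Each component with unglued positions is therefore an arc, fan, or spider. Every other component is a loop of $W$-arcs, a loop of $V_i$-arcs, or a union of spiders labeled only by $X$. We remove it and multiply by $s$, $r_i$, or $t$, respectively. As for the partition category, this composition is associative, since either way of composing three diagrams takes the components of the same glued picture. We obtain a word category whose morphism spaces have the diagrams as bases.

A null spider has no position labeled $X$, so it persists under composition. The diagrams containing one therefore span a tensor ideal.

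\begin{definition}
The category $\cA$ is the quotient by this ideal. From now on diagrams have no null spiders, so that the diagrams $x \to y$ form a basis of $\cA(x,y)$.
\end{definition}

We let $\iota \colon W \to X$ be the diagram with a single spider, and $q_i \colon W^{\otimes (2i-1)} \to V_i$ the diagram with a single fan. The words in $X$ span the partition category. So $\uRep(\fS_t)$ is a full subcategory of $\cA^{\sharp}$, and $X$ is an \'etale algebra.

Let $\cR \subset \cA^{\sharp}$ be the additive Karoubi envelope of the full subcategory of words in the $V_i$ and $V_i^*$. If no $r_i$ is an integer then $\cR$ is the union of the semi-simple categories $\uRep(\GL_{r_1}) \boxtimes \cdots \boxtimes \uRep(\GL_{r_n})$.

\subsection{Upward diagrams} \label{ss:up}

A set of positions labeled by $X$ and $W^*$ is \defn{large} if it is neither empty nor a single $W^*$. A diagram $x \to y$ is \defn{upward} if each block is one of the following:
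\begin{enumerate}[label=(u\arabic*)]
\item an arc with at least one output;
\item a spider with no inputs;
\item a spider with exactly one input, whose set of outputs is large;
\item an $i$-fan in which at least $i$ of the positions labeled $W^*$ are outputs.
\end{enumerate}
Every block of an upward diagram has an output. We will often use the following observation:
\begin{itemize}
\item[$(\ast)$] In an upward diagram $x \to y$, each letter $W^*$ or $V_i$ of $x$ lies on a strand.
\end{itemize}
Indeed, the corresponding input is labeled $W$ or $V_i^*$, and so belongs to an arc.

Let $\cU(x,y)$ be the span of the upward diagrams. Give the letter $X$ size~3, the letters $W,W^*$ size~2, and the remaining letters size~1, and let $\sz(x)$ be the total size of a word $x$. Let $m(x)$ be the maximum of $\sz(x)$ and the indices $i$ for which $V_i$ or $V_i^*$ occurs in $x$. Put $h(x)=\sz(x)+m(x)$.

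\begin{proposition} \label{prop:up}
The pair $(\cU,h)$ is an upward structure on $\cA$.
\end{proposition}

The proof takes three lemmas.

\begin{lemma} \label{lem:up-1}
The composite of upward diagrams $u \colon x \to y$ and $v \colon y \to z$ is zero or an upward diagram.
\end{lemma}

\begin{proof}
Let $K$ be a component of the glued picture. It meets $z$, since every block has an output. If $K$ consists of arcs then it has type (u1). If $K$ contains an $i$-fan then at least $i$ of its positions labeled $W^*$ are outputs of $u$ or of $v$. By $(\ast)$ these lead to $z$, so $K$ has type (u4).

Suppose $K$ contains a spider $C$ of $u$. Each output of $C$ is attached to a strand or a block of type (u3) of $v$, and these blocks have no other input. So $K$ has the same inputs as $C$, and its set of outputs is large if that of $C$ is. Hence $K$ is null or has type (u2) or (u3).

Finally, suppose $K$ contains a spider $C$ of $v$ but no spider of $u$. If $C$ has no input then $K=C$. Otherwise, its only input is a letter $W$ of $y$, which lies on an arc of $u$. The other end of this arc is an input of $u$, or else leads to $z$ by $(\ast)$. Thus $K$ has type (u3) or (u2).
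\end{proof}

\begin{lemma} \label{lem:up-2}
If an upward diagram $x \to y$ is not a permutation then $h(x)<h(y)$.
\end{lemma}

\begin{proof}
In an upward block other than a strand, the outputs have greater total size than the inputs. This is clear if there are no inputs. In type (u3), either the input has size~2 and the outputs have size $\ge 3$, or the input has size~3 and the outputs have size $\ge 4$. In type (u4), the inputs have size $\le 2(i-1)+1$ and the outputs have size $\ge 2i$. Thus $\sz(x)<\sz(y)$.

A letter $V_i$ or $V_i^*$ of $x$ lies on a strand or in an $i$-fan. In the first case it occurs in $y$, and in the second $\sz(y) \ge 2i$. Thus $m(x) \le m(y)$.
\end{proof}

\subsection{Factorization of diagrams}

Consider a diagram on a product $z_1z_2z_3$ of three words. We call it \defn{primitive} if each block is one of the following:
\begin{enumerate}[label=(p\arabic*)]
\item an arc, or a spider with labels $X,X$, whose two positions lie in different words;
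\item a spider with exactly one position in each of the three words;
\item an $i$-fan with fewer than $i$ positions labeled $W^*$ in each of the three words.
\end{enumerate}
Let $\Pi(z_1,z_2,z_3)$ be the span of the primitive diagrams. Since $2(i-1)<2i-1$, a block of type (p3) has a position labeled $W^*$ in every word. We thus have:
\begin{itemize}
\item[$(\ast\ast)$] If some $z_j$ contains neither $X$ nor $W^*$ then every block of a primitive diagram has type (p1).
\end{itemize}

A \defn{factorization} on $(x_1,x_2,x_3)$ consists of a primitive diagram $D$ on some $z_1z_2z_3$ and upward diagrams $u_j \colon z_j \to x_j$. We identify factorizations that differ by rearranging the letters within each $z_j$.

\begin{lemma} \label{lem:up-3}
The rule $(D,u_1,u_2,u_3) \mapsto (u_1 \otimes u_2 \otimes u_3) \circ D$ is a bijection from factorizations on $(x_1,x_2,x_3)$ to diagrams on $x_1x_2x_3$.
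\end{lemma}

\begin{proof}
Every component of the glued picture meets some $x_j$, so no scalars arise. It is enough to show that connected factorizations correspond bijectively to single non-null blocks $B$. We divide the connected factorizations into two classes.

\textit{Case 1: some $u_j$ has a block $C$ that is not a strand and has no input labeled $X$.} Each input of $C$ is a letter $W$ or $V_i^*$ of $z_j$, and so lies on an arc of $D$. The other end of this arc is a letter $W^*$ or $V_i$ of some $z_l$ with $l \ne j$, and continues along a strand to $x_l$ by $(\ast)$. The factorization thus consists of $C$ with these arcs and strands. The block $B$ is a copy of $C$ in which the outputs lie in $x_j$ and the inputs have been moved to the other two words. The blocks obtained are exactly:
\begin{itemize}
\item the arcs and non-null spiders contained in $x_j$;
\item the spiders consisting of a large subset of $x_j$ and one $W^*$ in another word;
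\item the $i$-fans with at least $i$ positions labeled $W^*$ in $x_j$.
\end{itemize}
In each case $B$ determines $j$ and the factorization.

\textit{Case 2: every block of every $u_j$ is a strand, or has type (u3) with input $X$.} These blocks have one input each, so $D$ has a single block. The block $B$ is obtained from it by replacing each $X$ with a large set in the corresponding word. The blocks obtained are exactly:
\begin{itemize}
\item the arcs that meet two words;
\item the spiders that meet exactly two words, both in large sets;
\item the spiders that meet all three words;
\item the $i$-fans with fewer than $i$ positions labeled $W^*$ in each word.
\end{itemize}
Again $B$ determines the factorization. Indeed, for a spider, $D$ has an $X$ in $z_j$ if $B$ meets $x_j$ in a large set, and a $W^*$ if $B$ meets $x_j$ in a single $W^*$.

Every non-null block appears exactly once in the two lists, and no null spider appears.
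\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:up}]
By Lemma~\ref{lem:up-1}, $\cU$ is a subcategory. The function $h$ has finite fibers, since it bounds the length of a word and the indices in it, and it has the required invariance. Lemma~\ref{lem:up-2} gives (U1). Composition defines a map of $\cU^{\otimes 3}$-modules
\begin{equation} \label{eq:H3}
\bigoplus_{z_1,z_2,z_3} \big( \cU(z_1,-) \boxtimes \cU(z_2,-) \boxtimes \cU(z_3,-) \big) \otimes_{k[\Sigma_{z_1} \times \Sigma_{z_2} \times \Sigma_{z_3}]} \Pi(z_1,z_2,z_3) \to H_3,
\end{equation}
where the $z_j$ are taken up to rearrangement. The factorizations form a basis of the source, so this is an isomorphism by Lemma~\ref{lem:up-3}. The group algebras are semi-simple, so the source is projective. This proves (U3).

Now evaluate \eqref{eq:H3} with the third word empty. Then $z_3$ is empty too. By $(\ast\ast)$, the primitive diagrams correspond to the permutations $z_1^* \to z_2$, and we obtain (U2).
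\end{proof}

\section{The pre-Tannakian category $\cE$} \label{s:E}

Let $\cE$ be the category provided by Theorem~\ref{thm:crit} and Proposition~\ref{prop:up}. In this section, we prove Theorem~\ref{mainthm1} and describe the simple objects of $\cE$ relative to $\cR$.

\subsection{Generation by the \'etale algebra}

\begin{proof}[Proof of Theorem~\ref{mainthm1}]
The functor $\cA \to \cE$ is fully faithful by construction. The only upward diagram with target $W$ is the identity, and the same holds for the target $V_i^*$. So any non-zero morphism of $\cU$ with source $W$ or $V_i^*$ is a monomorphism in $\cU$, and hence in $\cE$ by Theorem~\ref{thm:crit}(b). This applies to $\iota$, which has type (u3), and to the dual of $q_i$, which has type (u4).

Thus $W$ is a subobject of $X$, and $V_i$ is a quotient of a tensor power of $W$. The tensor subcategory generated by $X$ contains every word, and so equals $\cE$ by Theorem~\ref{thm:crit}(a).
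\end{proof}

Since $X$ is self-dual, every object of $\cE$ is a subquotient of a direct sum of tensor powers of $X$. Such a sum is an \'etale algebra, so $\cE$ is discrete.

\subsection{Simple objects}

Let $\Lambda'$ be the set of weights whose word uses only $X$, $W$, $W^*$, and let $\Lambda''$ be the set of weights whose word uses only the $V_i$, $V_i^*$. For $\lambda=(x,\rho) \in \Lambda'$ and $\mu=(y,\sigma) \in \Lambda''$, we have $\Sigma_{xy}=\Sigma_x \times \Sigma_y$, and we put $\lambda\mu=(xy,\rho \boxtimes \sigma)$. This identifies $\Lambda$ with $\Lambda' \times \Lambda''$, and $Y_{\lambda\mu} \cong Y_{\lambda} \otimes Y_{\mu}$.

\begin{proposition} \label{prop:simples}
Suppose that no $r_i$ is an integer.
\begin{enumerate}
\item The $L_{\mu}$ with $\mu \in \Lambda''$ are exactly the simple objects of $\cR$.
\item For $\lambda \in \Lambda'$ and $\mu \in \Lambda''$, we have $L_{\lambda} \otimes L_{\mu} \cong L_{\lambda\mu}$.
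\end{enumerate}
\end{proposition}

\begin{proof}
(a) If the target of an upward diagram is a word in the $V_i$ and $V_i^*$ then so is its source. So for $\mu \in \Lambda''$, the complexes $\nabla_{\mu}$ and $\Delta_{\mu}$ lie in $\bK(\cR)$. The category $\cR$ is semi-simple and contained in $\cE$, so an object of $\bK(\cR)$ that lies in $\cE$ is isomorphic to an object of $\cR$. Now $\Delta_{\mu}$ and $\nabla_{\mu}$ have endomorphism ring $k$, and there is a non-zero map between them. They are therefore isomorphic simple objects of $\cR$, and both equal $L_{\mu}$. Every simple object of $\cR$ arises in this way, since each word in the $V_i$ and $V_i^*$ lies in the triangulated category generated by these $\nabla_{\mu}$.

(b) Let $x$ and $y$ be the words of $\lambda$ and $\mu$, and let $\nu$ be a weight with word $z$. By Lemma~\ref{lem:hom}(c) and \eqref{eq:H3},
\begin{displaymath}
\Hom(\Delta_{\nu},\nabla_{\lambda} \otimes \nabla_{\mu}) \cong (e_{\nu^*} \otimes e_{\lambda} \otimes e_{\mu})\, \Pi(z^*,x,y).
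\end{displaymath}
By $(\ast\ast)$, only blocks of type (p1) occur here. None of them joins $x$ to $y$, because of the letters these words use. So $\Pi(z^*,x,y)$ has as basis the permutations $z \to xy$. The displayed space is thus one-dimensional if $\nu=\lambda\mu$, and zero otherwise.

The object $N=L_{\lambda} \otimes L_{\mu}$ is a non-zero subobject of $\nabla_{\lambda} \otimes \nabla_{\mu}$, so its socle is $L_{\lambda\mu}$. The same reasoning applies to $N^* \cong L_{\lambda^*} \otimes L_{\mu^*}$, and shows that the top of $N$ is also $L_{\lambda\mu}$. On the other hand, \eqref{eq:mult} shows that $N$ is a subquotient of $Y_{\lambda\mu}$, and that $L_{\lambda\mu}$ occurs in it only once. Hence $N$ is simple.
\end{proof}

\section{The embedding theorem} \label{s:embed}

In this section, we change base from $\cR$ to an arbitrary pre-Tannakian category and deduce Theorem~\ref{mainthm2}. As in \cite{CEO}, we use modules over a commutative ind-algebra. Such module categories are not rigid in general, even for simple algebras \cite{CSh}; Proposition~\ref{prop:simples} is what makes ours rigid. Deligne products of pre-Tannakian categories over $k$ are pre-Tannakian by \cite[5.17]{Del1}.

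\subsection{Base change}

Suppose that no $r_i$ is an integer. Fix a pre-Tannakian category $\cT$ and a tensor functor $F \colon \cR \to \cT$.

\begin{proposition} \label{prop:base}
There is a pre-Tannakian category $\cD$ and an exact tensor functor $\Phi \colon \cE \boxtimes \cT \to \cD$ with the following properties.
\begin{enumerate}
\item The images of $\cE$ and $\cT$ generate $\cD$.
\item The restriction of $\Phi$ to $\cT$ is an embedding.
\item We have $\Phi(M \boxtimes \bone) \cong \Phi(\bone \boxtimes F(M))$ for $M \in \cR$.
\item The restriction of $\Phi$ to $\uRep(\fS_t) \subset \cE$ is fully faithful.
\end{enumerate}
\end{proposition}

Put $\cP=\Ind(\cE \boxtimes \cT)$ and $\cQ=\Ind(\cR \boxtimes \cT)$. Let $G \colon \cQ \to \Ind(\cT)$ be the tensor functor with $G(M \boxtimes N)=F(M) \otimes N$. Its right adjoint is
\begin{displaymath}
G_*(N)=\bigoplus_M M \boxtimes (F(M)^* \otimes N),
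\end{displaymath}
where $M$ runs over the simple objects of $\cR$. The object $\cO=G_*(\bone)$ is a commutative algebra, and the projection formula identifies the monad $G_*G$ with $\cO \otimes -$. The functor $G_*$ is exact and faithful. By the Barr--Beck theorem, it induces an equivalence
\begin{equation} \label{eq:bb}
\Ind(\cT) \to \{ \text{$\cO$-modules in $\cQ$} \}, \qquad G(Q) \mapsto \cO \otimes Q.
\end{equation}

We now regard $\cO$ as an algebra in $\cP$. We call an $\cO$-module \defn{free} if it has the form $\cO \otimes Y$ with $Y \in \cE \boxtimes \cT$.

\begin{lemma} \label{lem:free}
Simple $\cO$-modules in $\cP$ are free, and free modules have finite length.
\end{lemma}

\begin{proof}
As abelian categories, $\cE$ and $\cT$ are the finite dimensional comodules over some coalgebras $C$ and $C'$ \cite[Theorem~1.9.15]{EGNO}, and $\cP$ is the category of all $C \otimes C'$-comodules. Let $\cP^{\rm ss} \subset \cP$ consist of the objects that are semi-simple over $C$. This subcategory is closed under subquotients. Every non-zero object of $\cP$ has a largest subobject in $\cP^{\rm ss}$, namely its $C$-socle, and this is non-zero.

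An object of $\cP^{\rm ss}$ decomposes canonically as $\bigoplus_{\nu \in \Lambda} L_{\nu} \boxtimes N_{\nu}$ with $N_{\nu} \in \Ind(\cT)$. By Proposition~\ref{prop:simples}, $\cP^{\rm ss}$ is stable under tensoring with $\cQ$, and
\begin{displaymath}
\prod_{\lambda \in \Lambda'} \cQ \to \cP^{\rm ss}, \qquad (Z_{\lambda}) \mapsto \bigoplus_{\lambda} (L_{\lambda} \boxtimes \bone) \otimes Z_{\lambda}
\end{displaymath}
is an equivalence of $\cQ$-module categories. Together with \eqref{eq:bb}, this gives an equivalence
\begin{equation} \label{eq:ss}
\prod_{\lambda \in \Lambda'} \Ind(\cT) \to \{ \text{$\cO$-modules in $\cP^{\rm ss}$} \}, \qquad (N_{\lambda}) \mapsto \bigoplus_{\lambda} \cO \otimes (L_{\lambda} \boxtimes N_{\lambda}).
\end{equation}

Since $\cO \otimes -$ preserves $\cP^{\rm ss}$, the $C$-socle of an $\cO$-module is a submodule. So a simple module lies in $\cP^{\rm ss}$, and by \eqref{eq:ss} it is $\cO \otimes (L_{\lambda} \boxtimes N)$ for a simple object $N$ of $\cT$.

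An object $Y$ of $\cE \boxtimes \cT$ has a finite filtration with pieces $(L_{\lambda} \otimes M) \boxtimes N$, where $\lambda \in \Lambda'$, $M \in \cR$, and $N \in \cT$. By \eqref{eq:bb}, the corresponding pieces of $\cO \otimes Y$ are $\cO \otimes (L_{\lambda} \boxtimes (F(M) \otimes N))$. These have finite length by \eqref{eq:ss}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $\cD$ be the category of finite length $\cO$-modules in $\cP$, and put $\Phi(Y)=\cO \otimes Y$. A finite length module is a quotient of a free module. By Lemma~\ref{lem:free}, it therefore has a resolution by free modules, and $\cD$ is closed under $\otimes_{\cO}$.

We claim that $\otimes_{\cO}$ is exact on $\cD$. Fix $N \in \cD$, and define $\Tor_i(N,-)$ using a free resolution of $N$. Free modules are flat. So these functors have long exact sequences, and for $i>0$ they vanish on free modules. Since simple modules are free, induction on length shows that $\Tor_1(N,-)$ vanishes on $\cD$. This proves the claim.

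Free modules are rigid. In an abelian monoidal category with exact tensor product, the cokernel of a map $f$ of rigid objects is rigid, with dual $\ker(f^*)$ (see, e.g., \cite[\S 3.2]{CSh}). So $\cD$ is rigid. We have $\End_{\cD}(\cO)=k$ by \eqref{eq:bb}, and in fact all simple objects have endomorphism ring $k$ by \eqref{eq:ss}. Thus $\cD$ is pre-Tannakian.

Every object of $\cD$ is a quotient of some $\Phi(Y)$, which gives (a). By Proposition~\ref{prop:simples}(a), $\cQ$ is a full subcategory of $\cP$ closed under subquotients. So (b) and (c) follow from \eqref{eq:bb}. For (d), we have
\begin{displaymath}
\Hom_{\cD}(\cO,\Phi(X^{\otimes n} \boxtimes \bone)) = \bigoplus_M \Hom_{\cE}(\bone,M \otimes X^{\otimes n}) \otimes \Hom_{\cT}(\bone,F(M)^*),
\end{displaymath}
with $M$ running over the simple objects of $\cR$. No block of a diagram contains both an $X$ and a $V_i$ or $V_i^*$. Hence $\Hom(\bone,M \otimes X^{\otimes n})=\Hom(\bone,M) \otimes \Hom(\bone,X^{\otimes n})$, and only $M=\bone$ contributes. Since $X$ is self-dual, this proves (d).
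\end{proof}

\subsection{Construction of the embeddings}

\begin{lemma} \label{lem:step}
Let $\cT$ be a pre-Tannakian category, let $\Xi$ be a countable set of objects of $\cT$, and let $t \in k$. There is an embedding $\cT \to \cD$ of pre-Tannakian categories and a fully faithful tensor functor $\uRep(\fS_t) \to \cD$ such that $\cT$ and $X$ together generate $\cD$, and the tensor subcategory generated by $X$ contains $\Xi$.
\end{lemma}

\begin{proof}
Let $U$ be the generating object of $\uRep(\GL_{1/2})$, and embed $\cT$ in $\cT'=\cT \boxtimes \uRep(\GL_{1/2})$. For $Y \in \Xi$, at least one of $Y$ and $Y \oplus U$ has non-integer dimension. So there are objects $Z_1,Z_2,\ldots$ of $\cT'$, all of non-integer dimension, such that each member of $\Xi \cup \{U\}$ is a summand of some $Z_i$.

Form $\cE$ with $r_i=\dim Z_i$ and any $s$. Apply Proposition~\ref{prop:base} to the tensor functor $\cR \to \cT'$ sending $V_i$ to $Z_i$. By Theorem~\ref{mainthm1}, the tensor subcategory of $\cD$ generated by $X$ contains the image of $\cE$. By Proposition~\ref{prop:base}(c) it contains each $Z_i$, and hence $\Xi$ and $U$. The other parts of that proposition give the remaining assertions.
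\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
For (b), apply Lemma~\ref{lem:step} to a countable generating set of $\cT$. Then $X$ generates $\cD$, so $\cD$ is a weak abelian envelope of $\uRep(\fS_t)$.

For (a), let $(N_{\beta})_{\beta<\gamma}$ be a generating set of $\cT$ indexed by an ordinal. Define a chain of embeddings by transfinite recursion, starting from $\cT_0=\cT$. Obtain $\cT_{\beta+1}$ by applying Lemma~\ref{lem:step} to $\cT_{\beta}$ and $\{N_{\beta}\}$, and let $X_{\beta}$ be the resulting \'etale algebra. At a limit ordinal take the union, which is again pre-Tannakian. The category $\cT_{\gamma}$ is generated by $\cT$ and the $X_{\beta}$, and hence by the $X_{\beta}$ alone. It is therefore discrete.
\end{proof}

\section{\'Etale algebras in $\cE$} \label{s:etale}

In this last section, we prove Theorem~\ref{mainthm3}. We assume that $t \notin \bN$ and $s,r_1,r_2,\ldots \notin \bZ$. The idea is to degenerate $\cA$ to a semi-simple category by sending $\iota$ and the $q_i$ to zero. This is not exact on $\cE$, but it does give a tensor functor on the homotopy category.

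\subsection{The degeneration}

Let $\deg(x)$ be the number of letters $W$ in $x$ minus the number of letters $W^*$. In a diagram $x \to y$, the number of positions labeled $W^*$ that lie in spiders or fans is $\deg(x)-\deg(y)$. So $\cA(x,y)=0$ if $\deg(x)<\deg(y)$. If the degrees are equal then all blocks are arcs or spiders labeled only by $X$.

The morphisms between words of equal degree thus form a monoidal subcategory, whose additive Karoubi envelope is the semi-simple category
\begin{displaymath}
\cS=\uRep(\fS_t) \boxtimes \uRep(\GL_s) \boxtimes \cR.
\end{displaymath}
The morphisms that lower degree form a tensor ideal. Killing it gives a tensor functor $\cA^{\sharp} \to \cS$ that is the identity on $\cS$, and hence a tensor functor
\begin{displaymath}
\gr \colon \bK(\cA^{\sharp}) \to \bK(\cS).
\end{displaymath}
We identify $\bK(\cS)$ with the category of $\bZ$-graded objects of $\cS$, with the Koszul sign rule.

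\begin{lemma} \label{lem:et-1}
An \'etale algebra $B$ in $\bK(\cS)$ is concentrated in homological degree~0 and belongs to $\uRep(\fS_t)$.
\end{lemma}

\begin{proof}
First, any morphism $\delta \colon M \otimes B \to B$ that satisfies the Leibniz rule vanishes. To see this, let $e=e' \otimes e''$ be the copairing dual to the trace pairing. It is a separability idempotent: in element notation, $be' \otimes e''=e' \otimes be''$ and $e'e''=1$. Apply $\delta$ to the first factor of the first identity and multiply. This gives $\delta(b)+b\,\delta(e')e''=b\,\delta(e')e''$, so $\delta=0$.

Multiplication by the homological degree satisfies the Leibniz rule, so $B$ lies in degree~0.

Now let $V$ be $W$ or one of the $V_i$. The Lie algebra $V \otimes V^*$ acts on $V$ and $V^*$ in the usual way, by zero on the other letters, and on words by the Leibniz rule. This action commutes with the morphisms of $\cS$, and so extends to all of its objects. By the first paragraph, it vanishes on $B$. It remains to show that it is non-zero on each simple object $M \ne \bone$ of the factor of $\cS$ generated by $V$.

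Write $M$ as the image of an idempotent $p$ on a word $y$ in $V$ and $V^*$ of minimal length. Exchanging $V$ and $V^*$ if necessary, we may assume that $V$ occurs in $y$. The diagrams $y \to y$ that are not permutations span an ideal, and factor through shorter words. By minimality, the image $\overline{p} \in k[\Sigma_y]$ of $p$ modulo this ideal is non-zero. Regard the action on $M$ as an endomorphism of $V \otimes y$, and number the new position~0. Modulo diagrams that are not permutations, this endomorphism is $\sum_j (0\ j)\,\overline{p}$, where $j$ runs over the positions of $V$ in $y$. The terms are supported on distinct cosets of $\Sigma_y$, so the sum is non-zero.
\end{proof}

\begin{lemma} \label{lem:et-2}
Let $C \in \bK(\cA^{\sharp})$. If $\gr(C)$ is isomorphic to an object $N$ of $\cS$ placed in homological degree~0 then $C \cong N$.
\end{lemma}

\begin{proof}
The $Y_{\lambda}$ belong to $\cS$, so we can represent $C$ by a complex whose terms are direct sums of simple objects of $\cS$. Choose such a complex with as few summands as possible, and let $d$ be its differential. If $\gr(d) \ne 0$ then some matrix entry of $d$ is a non-zero morphism of $\cS$ between simple objects, and is therefore invertible. Gaussian elimination removes these two summands, contradicting minimality. So $\gr(d)=0$, and $\gr(C)=\bigoplus_n C^n[-n]$. It follows that $C^n=0$ for $n \ne 0$ and $C^0 \cong N$.
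\end{proof}

\subsection{Failure of uniqueness}

\begin{proof}[Proof of Theorem~\ref{mainthm3}]
(a) Let $B$ be an \'etale algebra in $\cE \subset \bK(\cA^{\sharp})$. Then $\gr(B)$ is \'etale, so it belongs to $\uRep(\fS_t)$ by Lemma~\ref{lem:et-1}. By Lemma~\ref{lem:et-2}, $B$ is isomorphic to an object of the full monoidal subcategory $\uRep(\fS_t)$ of $\cE$. The two categories thus have the same \'etale algebras, and the same morphisms between their underlying objects. The oligomorphic fundamental group and its measure are constructed from these data, so they agree.

(b) The monomorphism $\iota \colon W \to X$ does not split, since $W \ne 0$ and $\cA(X,W)=0$. So $\cE$ is not semi-simple.

The dimension of an object of $\cE$ is an integer combination of the dimensions of the $Y_{\lambda}$, which are polynomials in the parameters with rational coefficients. Conversely, each monomial in the parameters is the dimension of a word. So the $\bQ$-span of the dimensions of objects is the subring $\bQ[t,s,r_1,r_2,\ldots]$ of $k$, and this ring is an invariant of the tensor category $\cE$. Taking $s=1/2$, and letting the $r_i$ be square roots of the members of an infinite set of primes, we obtain continuum many different rings.
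\end{proof}

Let $(G,\mu)$ be the common group and measure. The category $\uRep(\fS_t)$ is semi-simple and discrete, so it is the abelian envelope of $\uPerm(G,\mu)$ by \cite[Theorem~1.3]{HS2}. By the same theorem, each $\cE$ is a weak abelian envelope of $\uPerm(G,\mu)$. Both questions in \cite[\S 1.5(a)]{HS2} therefore have a negative answer.

\begin{thebibliography}{EGNO}

\bibitem[Be]{Be} R.~Bezrukavnikov. Cohomology of tilting modules over quantum groups and t-structures on derived categories of coherent sheaves. \textit{Invent.\ Math.} \textbf{166} (2006), 327--357. arXiv:math/0403003

\bibitem[BS]{BS} J.~Brundan, C.~Stroppel. Semi-infinite highest weight categories. \textit{Mem.\ Amer.\ Math.\ Soc.} \textbf{293} (2024).

\bibitem[CEO]{CEO} K.~Coulembier, P.~Etingof, V.~Ostrik. Incompressible tensor categories. arXiv:2306.09745

\bibitem[CSh]{CSh} K.~Coulembier, A.~Sherman. Absolutely flat algebras in tensor categories. arXiv:2608.13137

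\bibitem[CS]{CS} K.~Coulembier, A.~Snowden. The second Delannoy category. arXiv:2601.15574

\bibitem[De1]{Del1} P.~Deligne. Cat\'egories tannakiennes. In \textit{The Grothendieck Festschrift, Vol.~II}, Birkh\"auser, 1990, 111--195.

\bibitem[De2]{Del2} P.~Deligne. La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. In \textit{Algebraic groups and homogeneous spaces}, Tata Inst.\ Fund.\ Res., 2007, 209--273.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych, V.~Ostrik. \textit{Tensor categories}. Amer.\ Math.\ Soc., 2015.

\bibitem[FG]{FG} J.~Flake, J.~Gruber. Monoidal Ringel duality and monoidal highest weight envelopes. arXiv:2512.19558

\bibitem[FGH]{FGH} J.~Flake, J.~Gruber, T.~Heidersdorf. An abelian envelope without the quotient property. arXiv:2609.17467

\bibitem[HS1]{HS1} N.~Harman, A.~Snowden. Oligomorphic groups and tensor categories. arXiv:2204.04526

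\bibitem[HS2]{HS2} N.~Harman, A.~Snowden. Discrete pre-Tannakian categories. arXiv:2304.05375

\bibitem[HNN]{HNN} G.~Higman, B.~H.~Neumann, H.~Neumann. Embedding theorems for groups. \textit{J.\ London Math.\ Soc.} \textbf{24} (1949), 247--254.

\bibitem[SS]{SS} S.~Sam, A.~Snowden. The representation theory of Brauer categories I: triangular categories. \textit{Appl.\ Categ.\ Structures} \textbf{30} (2022).

\bibitem[Sn]{Sn} A.~Snowden. Stable representation theory: beyond the classical groups. Preprint, 2021.

\end{thebibliography}

\end{document}
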